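# A short proof of the Havard–Urbański–Zinsmeister theorem on dimension in the exponential family

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $d(\lambda)$ be the hyperbolic dimension of $\lambda(e^z-1)$. Havard, Urbański and Zinsmeister estimated $d'(\lambda)$ as $\lambda\downarrow1$ in three cases, according to the position of $d(1)$ relative to $3/2$, and left open which case occurs. We give a short proof of their theorem that works directly with sums over preimages. We also show that $d(1)<3/2$, so that $-d'(\lambda)\asymp(\lambda-1)^{2d(1)-2}$ holds unconditionally.

## 1. Introduction

For $\lambda\ge1$ let $f_\lambda(z)=\lambda(e^z-1)$. Its *hyperbolic dimension* $d(\lambda)$ is the Hausdorff dimension of the set of points of the Julia set whose orbits do not tend to $\infty$. At $\lambda=1$ an attracting and a repelling fixed point merge into a parabolic one.

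We write $X\lesssim Y$ if $X\le CY$ for a constant $C>0$, and $X\asymp Y$ if $X\lesssim Y\lesssim X$.

### Previous results

Havard, Urbański and Zinsmeister [HUZ, Theorem 1.1] proved that, for $\lambda>1$ close to $1$,

$$
\begin{aligned}
-d'(\lambda)&\asymp(\lambda-1)^{2d(1)-2} &&\text{if } d(1)<3/2,\\
|d'(\lambda)|&\lesssim(\lambda-1)\log\tfrac1{\lambda-1} &&\text{if } d(1)=3/2,\\
|d'(\lambda)|&\lesssim\lambda-1 &&\text{if } d(1)>3/2.
\end{aligned}
$$

In particular, $d$ is $C^1$ on $[1,\infty)$ with $d'(1)=0$. They note that they do not know whether $d(1)<3/2$.

Their method comes from the work of Havard and Zinsmeister [HZ] on $z^2+c$. It was later refined by Jaksztas and Zinsmeister [JZ] and by Jaksztas [J] to give exact asymptotics in the quadratic family. We know of no other proof of the theorem of [HUZ], and of no work deciding which case occurs.

### What is new

**Theorem 1.** *We have $d(1)<3/2$, and there are $\lambda_0>1$ and $K>1$ such that*

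$$
-K(\lambda-1)^{2d(1)-2}\le d'(\lambda)\le-K^{-1}(\lambda-1)^{2d(1)-2}\qquad(1<\lambda<\lambda_0).
$$

*In particular, $d$ is $C^1$ on $[1,\infty)$ with $d'(1)=0$.*

This contains the whole theorem of [HUZ]: it proves the first case and shows that the other two do not occur. The new contributions are the inequality $d(1)<3/2$ and the much shorter proof.

We quote three earlier results, all of which [HUZ] also assumes. The first two were stated for the maps $\lambda e^{-\lambda}e^z$, which are conjugate to $f_\lambda$ by translations.

**(A)** *Analyticity and Bowen's formula* [UZ1]. The function $d$ is real-analytic on $(1,\infty)$. For $\lambda>1$, let $F$ be the map induced by $f_\lambda$ on $\mathbb C/2\pi i\mathbb Z$, and let $z$ be a point of its Julia set. Then the pressure

$$
t\longmapsto\limsup_{N\to\infty}\frac1N\log\sum_{w\in F^{-N}(z)}|(F^N)'(w)|^{-t}
$$

is strictly decreasing on $(1,\infty)$ and vanishes at $t=d(\lambda)$.

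**(B)** The function $d$ is continuous at $1$ [UZ2].

**(C)** We have $d(1)>1$ (see [BKZ]).

Beyond these facts, the proof in [HUZ] uses the holomorphic motion of the Julia set, a formula for the derivative of the pressure, uniform estimates for conformal measures and invariant densities, and two appendices of near-parabolic estimates. We need none of these, nor Koebe's theorem.

Instead, we code preimages by words of integers and sum over the words with a fixed number of nonzero letters. The length of a single run of zeros can then be changed without leaving the sum, which gives its distribution directly. All distortion bounds come from the inequality $\log(1+x)\ge2x/(2+x)$.

Two ideas are borrowed. Counting only nonzero letters is the usual inducing for parabolic systems; see [MU]. That the sign of $d'$ is decided by long passages near the fixed point, along which derivatives are almost real, is the idea of [HZ, HUZ].

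## 2. Words

From now on $1<\lambda\le2$. Put

$$
\varepsilon=\log\lambda\in(0,1),\qquad a=\lambda-\log\lambda\in(1,2).
$$

Translation by $\varepsilon$ conjugates $f_\lambda$ to $z\mapsto e^z-a$, which has the repelling fixed point $\varepsilon$. We use this coordinate, also for $F$.

Let $\Pi=\{x+iy:x>0,\ |y|\le\pi/2\}$. A *word* is a finite, possibly empty, sequence $\omega=k_1\dots k_N$ of integers. Given $z_0=x_0+iy_0\in\Pi$, define, with the principal logarithm,

$$
z_j=x_j+iy_j=\log(a+z_{j-1}+2\pi ik_j)\in\Pi,\qquad S_\omega(z_0)=x_1+\dots+x_N.
$$

As $\omega$ runs through the words of length $N$, the point $z_N$ runs once through $F^{-N}(z_0)$, and $|(F^N)'(z_N)|=e^{S_\omega(z_0)}$. We write $0^n$ for the word of $n$ zeros, and $g(z)=\log(a+z)$ for the branch given by the letter $0$.

Put $s_{N+1}=0$ and

$$
s_j=\sum_{l=j}^Ne^{-(z_j+\dots+z_l)}=e^{-z_j}(1+s_{j+1})\qquad(1\le j\le N).
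$$

The partial derivatives of $\log(a+z_{j-1}+2\pi ik_j)$ in $a$ and in $z_{j-1}$ both equal $e^{-z_j}$. So the chain rule gives

$$
\Big|\frac{\partial z_N}{\partial z_0}\Big|=e^{-S_\omega(z_0)},\qquad|\nabla S_\omega(z_0)|=|s_1|,\qquad\partial_aS_\omega(z_0)=\sum_{j=1}^N\operatorname{Re}s_j.\tag{1}
$$

Finally, set

$$
p_n=\frac{28}{(3n+4)(3n+7)}\quad(n\ge0),\qquad q_k=\frac1{2\pi(|k|-1/4)}\quad(k\ne0).
$$

**Lemma 2.** *For every word, every $z_0\in\Pi$ and $1\le j\le N$:*

(a) *$2/x_j\le2/x_{j-1}+1$ and $|s_j|\le2/x_{j-1}$.*

(b) *If $x_0\ge3/2$, then $e^{-S_\omega(z_0)}\le p_N$.*

(c) *If $k_j\ne0$, then $e^{-x_j}\le q_{k_j}$, $x_j>3/2$ and $|s_j|\le1/2$.*

(d) *$e^{-S_{0^n}(3/2)}\ge\lambda^{-n}(n+1)^{-2}$ for all $n\ge0$.*

*Proof.* We have $e^{x_j}\ge a+x_{j-1}\ge1+x_{j-1}$. Together with $\log(1+x)\ge2x/(2+x)$, this gives the first part of (a). Hence, if $b\ge2/x_0$, then $x_{j-1}\ge2/(j-1+b)$, and

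$$
e^{-(x_1+\dots+x_n)}\le\prod_{j=1}^n\frac1{1+x_{j-1}}\le\prod_{j=1}^n\frac{j-1+b}{j+1+b}=\frac{b(b+1)}{(n+b)(n+b+1)}.
$$

Taking $b=4/3$ gives (b). The sum of the right side over $n\ge1$ telescopes to $b$, so $|s_1|\le2/x_0$. Applying this to the word $k_j\dots k_N$, started at $z_{j-1}$, completes (a).

If $k_j\ne0$, then $e^{x_j}\ge2\pi|k_j|-\pi/2>14/3>e^{3/2}$. By (a), $|s_j|\le\frac3{14}(1+\frac43)=\frac12$. This proves (c).

For (d), take the word $0^n$ and $z_0=3/2$. Let $\xi_0=3/2$ and $\xi_j=\log(1+\xi_{j-1})$. By induction $x_j\le\xi_j+\varepsilon$, because

$$
\log(a+\xi_{j-1}+\varepsilon)=\log(\lambda+\xi_{j-1})\le\varepsilon+\xi_j.
$$

Also $\xi_{j-1}=e^{\xi_j}-1\ge\xi_je^{\xi_j/2}$, and $2/\xi_n\le n+4/3$ as in (a). Therefore

$$
\lambda^ne^{-S_{0^n}(3/2)}\ge\prod_{j=1}^ne^{-\xi_j}\ge\prod_{j=1}^n\Big(\frac{\xi_j}{\xi_{j-1}}\Big)^2=\Big(\frac{\xi_n}{\xi_0}\Big)^2\ge\frac1{(n+1)^2}.\qquad\square
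$$

## 3. Partition sums and the inequality $d(1)<3/2$

Unless another point is indicated, words now start at $z_0=3/2$, and $S=S_\omega(3/2)$. Since $\log(a+\varepsilon)=\varepsilon$, induction gives $x_j\ge\varepsilon$ for all $j$.

Let $W_m$ be the set of words, of any length, with exactly $m$ nonzero letters. For $t>1$ put

$$
Z_m(\lambda,t)=\sum_{\omega\in W_m}e^{-tS}.
$$

By (1) and Lemma 2(a), $|S_\omega(3/2)-S_\omega(\varepsilon)|\le3/\varepsilon$ for every word. Applying (A) at the fixed point $\varepsilon$ and using the root test, we get

$$
\sum_{m\ge0}Z_m(\lambda,t)\ \text{ converges if }t>d(\lambda)\text{ and diverges if }1<t<d(\lambda).\tag{2}
$$

Each $\omega\in W_m$ is uniquely of the form $0^{n_0}c_10^{n_1}\cdots c_m0^{n_m}$, with all $c_r\ne0$ and $n_r\ge0$. By Lemma 2(b) and (c),

$$
e^{-S}\le p_{n_0}q_{c_1}p_{n_1}\cdots q_{c_m}p_{n_m}.\tag{3}
$$

Hence

$$
Z_m(\lambda,t)\le A(t)^{m+1}B(t)^m,\qquad\text{where }A(t)=\sum_{n\ge0}p_n^t,\quad B(t)=\sum_{k\ne0}q_k^t.\tag{4}
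$$

The functions $A$ and $B$ are finite and continuous on $(1,\infty)$, and do not depend on $\lambda$.

We estimate them at $t=3/2$. We have $p_0=1$, $p_n\le2/5$ for $n\ge1$, and $\sum_{n\ge1}p_n=4/3$. So

$$
A(3/2)\le1+\frac43\sqrt{\frac25}<\frac{17}9.
$$

By convexity, $(k-1/4)^{-3/2}\le\int_{k-3/4}^{k+1/4}x^{-3/2}\,dx$. Since $2\pi>25/4$,

$$
B(3/2)\le\frac2{(2\pi)^{3/2}}\int_{1/4}^\infty x^{-3/2}\,dx=\frac8{(2\pi)^{3/2}}<\frac{64}{125}.
$$

The product is less than $1088/1125<1$. Thus $A(\tau)B(\tau)<1$ for some $\tau\in(1,3/2)$. By (2) and (4), $d(\lambda)\le\tau$ for all $\lambda\in(1,2]$. With (B) and (C) we conclude that

$$
1<d(1)<3/2.\tag{5}
$$

## 4. The derivatives of the partition sums

**Proposition 3.** *Let $I\subset(1,3/2)$ be a compact interval. There is $\lambda_0>1$ such that, uniformly for $m\ge1$, $t\in I$ and $1<\lambda<\lambda_0$,*

$$
-\partial_t\log Z_m\asymp m,\qquad-\partial_\lambda\log Z_m\asymp m(\lambda-1)^{2t-2}.
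$$

*Proof.* All constants in this proof depend only on $I$.

Since $x_j\ge\varepsilon$, formula (1) and Lemma 2(a) give $|\partial_aS|\le2N/\varepsilon\le2S/\varepsilon^2$. Also $Se^{-tS}\le\eta^{-1}e^{-(t-\eta)S}$ for $\eta>0$. So (3) provides, locally in $(\lambda,t)$, a summable majorant for the termwise derivatives of $Z_m$. Hence $Z_m$ is $C^1$ and may be differentiated term by term.

Give each $\omega\in W_m$ the probability $\mathbb P(\omega)=e^{-tS}/Z_m$, and write $\mathbb E$ for the expectation. Then

$$
-\partial_t\log Z_m=\mathbb E[S],\qquad-\partial_\lambda\log Z_m=t\Big(1-\frac1\lambda\Big)\mathbb E[\partial_aS].
$$

Let $T=\lceil1/\varepsilon\rceil$, so that $T\asymp1/(\lambda-1)$ and $\lambda^T\le e^2$. We must show that

$$
\mathbb E[S]\asymp m\qquad\text{and}\qquad\mathbb E[\partial_aS]\asymp mT^{3-2t}.
$$

**Step 1: the size of $S$.** Lemma 2(c) gives $S\ge m$. For the word of $m$ ones, induction gives $x_j\le3$, because $2+3+5\pi/2<e^3$. Hence $Z_m\ge e^{-3tm}$. Fix $\eta>0$ with $1+\eta<\min I$. By Jensen's inequality and (4),

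$$
e^{\eta\,\mathbb E[S]}\le\mathbb E[e^{\eta S}]=\frac{Z_m(\lambda,t-\eta)}{Z_m(\lambda,t)}\le C^m.
$$

Thus $\mathbb E[S]\asymp m$.

Fix a constant $R\ge5$ with $\mathbb E[S]\le Rm/2$, and let $D$ be the rectangle $\{z\in\Pi:3/2\le\operatorname{Re}z\le R\}$. For each word put

$$
V=\{0\le j\le N:z_j\in D\},\qquad V^*=\{j\in V:j\ge1,\ k_j\ne0\}.
$$

We have $\#V\le1+S$. At most $S/R$ indices have $x_j>R$, so $\#V^*\ge m-S/R$. Therefore

$$
\mathbb E[\#V]\lesssim m,\qquad\mathbb E[\#V^*]\ge m/2.\tag{6}
$$

**Step 2: the length of a run of zeros.** On $D$ we have $|\nabla S_{0^n}|\le4/3$, by (1) and Lemma 2(a). So Lemma 2(b) and (d) give

$$
\lambda^{-n}(n+1)^{-2}\lesssim e^{-S_{0^n}(z)}\lesssim(n+1)^{-2}\qquad(z\in D,\ n\ge0).\tag{7}
$$

Let $\nu_j$ be the number of consecutive zeros immediately after position $j$ of $\omega$. Condition on the event that $\omega$ begins with a given word $\alpha$ of length $j$ whose endpoint $z=z_j$ lies in $D$. We claim that

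$$
\mathbb P(\nu_j=n\mid\alpha)\asymp e^{-tS_{0^n}(z)}\qquad(n\ge0).\tag{8}
$$

Write $\omega=\alpha0^n\beta$, where $\beta$ is empty or begins with a nonzero letter. The set of possible $\beta$ does not depend on $n$, because $W_m$ prescribes only the number of nonzero letters.

By (1) and Lemma 2(c), $S_\beta$ is $\frac12$-Lipschitz on the convex set $\Pi$. The points $g^n(z)$ stay in the bounded set $\Pi\cap\{x\le R\}$, since $2+R+\pi/2<e^R$. Hence

$$
S_{\alpha0^n\beta}-S_{\alpha\beta}=S_{0^n}(z)+S_\beta(g^n(z))-S_\beta(z)=S_{0^n}(z)+O(1).
$$

Exponentiating and summing over $\beta$ gives

$$
\mathbb P(\nu_j=n\mid\alpha)\asymp e^{-tS_{0^n}(z)}\,\mathbb P(\nu_j=0\mid\alpha).
$$

Summing over $n$ and using (7) shows that $\mathbb P(\nu_j=0\mid\alpha)\asymp1$. This proves (8).

Since $I$ is a compact subset of $(1,3/2)$ and $\lambda^T\le e^2$, estimates (7) and (8) yield

$$
\mathbb E[\nu_j\min(\nu_j,T)\mid\alpha]\lesssim\sum_{n=1}^Tn^{2-2t}+T\sum_{n>T}n^{1-2t}\lesssim T^{3-2t},
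$$

$$
\mathbb P(\nu_j\ge2T\mid\alpha)\gtrsim\sum_{n=2T}^{3T}n^{-2t}\gtrsim T^{1-2t}.
$$

Whether $j$ belongs to $V$, or to $V^*$, is determined by the first $j$ letters. Multiply each estimate by the probability that $\omega$ begins with $\alpha$, and sum over the relevant prefixes $\alpha$ of all lengths. By (6),

$$
\mathbb E\Big[\sum_{j\in V}\nu_j\min(\nu_j,T)\Big]\lesssim mT^{3-2t},\qquad\mathbb E\big[\#\{j\in V^*:\nu_j\ge2T\}\big]\gtrsim mT^{1-2t}.\tag{9}
$$

**Step 3: the upper bound.** By (1) and Lemma 2(a), $|\partial_aS|\le\sum_{l=0}^N2/x_l$. If $x_l\ge3/2$, then $2/x_l\le x_l$, so these terms contribute at most $2+S$.

Suppose $x_l<3/2$, and let $j<l$ be the last index with $x_j\ge3/2$. By Lemma 2(c), $k_{j+1}=\dots=k_l=0$, so $1\le l-j\le\nu_j$. Also $x_j<e^{x_{j+1}}<e^{3/2}<R$, so $j\in V$. Lemma 2(a) and the bound $x_l\ge\varepsilon$ give

$$
2/x_l\le\min(\nu_j+4/3,\ 2/\varepsilon)\le3\min(\nu_j,T).
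$$

Each $j$ arises from at most $\nu_j$ indices $l$. Therefore

$$
|\partial_aS|\le2+S+3\sum_{j\in V}\nu_j\min(\nu_j,T).
$$

By Step 1 and (9), $\mathbb E[|\partial_aS|]\lesssim mT^{3-2t}$.

**Step 4: the lower bound.** Fix an integer $L$ with $\frac\pi2\sum_{l>L}p_l\le\frac12$, and take $\lambda_0$ so close to $1$ that $T\ge L$.

In the sum $\partial_aS=\sum_j\operatorname{Re}s_j$, the nonzero letters contribute at least $-m/2$, by Lemma 2(c). The other positions form $m+1$ maximal runs of zeros, some possibly empty. Consider one run, and shift the indices so that it occupies positions $1,\dots,n$. Then $x_0\ge3/2$ and $|s_{n+1}|\le1/2$.

For $r\le\min(L,n)$, Lemma 2(a) gives $|s_r|\le L+1$. These positions contribute at least $-L(L+1)$.

To treat the remaining positions, note that $g^l(x_0)$ is real. By (1) and Lemma 2(b), $|(g^l)'|\le p_l$ on the vertical segment from $x_0$ to $z_0$. So $|y_l|\le\frac\pi2p_l$, and hence $|y_r+\dots+y_l|\le\frac12$ whenever $L<r\le l\le n$. Since

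$$
s_r=\sum_{l=r}^ne^{-(z_r+\dots+z_l)}+e^{-(z_r+\dots+z_n)}s_{n+1}
$$

and $\cos\frac12-\frac12>\frac14$, we obtain

$$
\operatorname{Re}s_r\ge\frac14\sum_{l=r}^ne^{-(x_r+\dots+x_l)}>0\qquad(L<r\le n).\tag{10}
$$

Suppose in addition that $z_0\in D$ and $n\ge2T$. For each of the $T(T+1)/2$ pairs with $T<r\le l\le2T$, estimate (7) gives

$$
e^{-(x_r+\dots+x_l)}\ge\frac{e^{-S_{0^{2T}}(z_0)}}{e^{-S_{0^T}(z_0)}}\gtrsim1.
$$

For such a run, the sum of (10) over $r$ is therefore $\gtrsim T^2$.

Adding up all the runs, and returning to the original indices, we find constants $c,C>0$ such that

$$
\partial_aS\ge cT^2\,\#\{j\in V^*:\nu_j\ge2T\}-Cm.
$$

By (9), $\mathbb E[\partial_aS]\ge(c'T^{3-2t}-C)m$ with $c'>0$. As $\lambda\downarrow1$, we have $T^{3-2t}\to\infty$ uniformly for $t\in I$. So $\mathbb E[\partial_aS]\gtrsim mT^{3-2t}$ if $\lambda_0$ is close enough to $1$. $\square$

## 5. Proof of Theorem 1

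By (5) and (B), we can choose a compact interval $I\subset(1,3/2)$, and then $\lambda_0$ as in Proposition 3, so that $d(\lambda)$ lies in the interior of $I$ for $1\le\lambda<\lambda_0$. For $1<\lambda<\lambda_0$ and $t\in I$ put

$$
Q(\lambda,t)=\limsup_{m\to\infty}\frac1m\log Z_m(\lambda,t).
$$

This is finite, by (4) and the bound $Z_m\ge e^{-3tm}$. Integrate the estimates of Proposition 3 and let $m\to\infty$. For $t'<t$ in $I$ and $1<\lambda<\lambda'<\lambda_0$, this gives

$$
Q(\lambda,t')-Q(\lambda,t)\asymp t-t',\qquad Q(\lambda,t)-Q(\lambda',t)\asymp\int_\lambda^{\lambda'}(u-1)^{2t-2}\,du.\tag{11}
$$

In particular, $Q$ is continuous and strictly decreasing in $t$. By (2), $Q(\lambda,t)\le0$ for $t>d(\lambda)$ and $Q(\lambda,t)\ge0$ for $t<d(\lambda)$. Hence $Q(\lambda,d(\lambda))=0$, and so

$$
Q(\lambda',d(\lambda'))-Q(\lambda',d(\lambda))=Q(\lambda,d(\lambda))-Q(\lambda',d(\lambda)).
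$$

The right side is positive, so $d(\lambda')<d(\lambda)$. Applying (11) to each side gives

$$
d(\lambda)-d(\lambda')\asymp\int_\lambda^{\lambda'}(u-1)^{2d(\lambda)-2}\,du.
$$

Divide by $\lambda'-\lambda$ and let $\lambda'\downarrow\lambda$. Since $d$ is differentiable by (A),

$$
-d'(\lambda)\asymp(\lambda-1)^{2d(\lambda)-2}.\tag{12}
$$

We finish as in [HUZ]. Since $d(\lambda)>1$, estimate (12) shows that $d'$ is bounded on $(1,\lambda_0)$. With (B), this gives $|d(\lambda)-d(1)|\lesssim\lambda-1$, and hence $(\lambda-1)^{2d(\lambda)-2d(1)}\asymp1$. So (12) becomes

$$
-d'(\lambda)\asymp(\lambda-1)^{2d(1)-2},
$$

which is the required estimate.

Finally, $d(1)>1$ implies that $d'(\lambda)\to0$ as $\lambda\downarrow1$. By (A), (B) and the mean value theorem, $d$ is $C^1$ on $[1,\infty)$ with $d'(1)=0$. $\square$
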